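\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=32mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title[Flows and vertex-disjoint paths]{Moderate connectivity turns flows\\ into vertex-disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rao and Zhou proved that the maximum number of demand pairs that can be joined by edge-disjoint paths can be approximated within a polylogarithmic factor, provided the graph has polylogarithmic edge-connectivity. For vertex-disjoint paths, the flow relaxation has a polynomial gap even in highly connected graphs. We prove that this can only be caused by large induced stars. If an $n$-vertex graph has connectivity $\kappa\geq\log^{40}n$ and no induced $K_{1,r}$, then every multicommodity flow can be rounded to vertex-disjoint paths, in randomised polynomial time, with a loss of at most $(1+r/\kappa)^{12}\log^{O(1)}n$. A polynomial dependence on $r/\kappa$ is necessary. This gives a polylogarithmic approximation, with no congestion, for all connected vertex-transitive graphs of degree at least $2\log^{40}n$, and for all claw-free graphs and unit disk graphs of connectivity at least $\log^{40}n$.
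\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with $n$ vertices, together with a list of \emph{demands}, each of which is a pair of distinct vertices. A basic problem in routing is to compute the maximum number $\nu$ of demands that can be \emph{linked}, that is, joined by pairwise vertex-disjoint paths. The standard upper bound on $\nu$ is the maximum value $\nu^*$ of a flow\footnote{A \emph{flow} assigns a non-negative weight to each path whose ends form a demand, so that the paths containing any one vertex have total weight at most $1$. Its \emph{value} is the sum of all the weights. A flow of maximum value, supported on polynomially many paths, can be found by linear programming.}. Kolliopoulos and Stein \cite{KS} showed how to link $\Omega(\nu^*/\sqrt n)$ demands, and the grid shows that $\nu^*/\nu$ can have order $\sqrt n$; see \cite{GVY}. Better polynomial approximation ratios are known for grids \cite{CK} and planar graphs \cite{CKL}. However, even in grids there is no efficient $2^{\log^{1-\varepsilon}n}$-approximation, unless NP has randomised quasi-polynomial algorithms \cite{CKN}.

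Polylogarithmic ratios are known in bounded-degree expanders \cite{LR,KR}, and in all graphs if each vertex may be used a bounded number of times \cite{CE}; see \cite{CL} for the edge version. For edge-disjoint paths, the following theorem replaces both expansion and congestion by a mild assumption on connectivity.

\begin{theorem}[Rao and Zhou \cite{RZ}]\label{thm:RZ}
In $n$-vertex graphs of edge-connectivity $\Omega(\log^5n)$, the maximum number of demands that can be joined by edge-disjoint paths can be approximated within a polylogarithmic factor in randomised polynomial time.
\end{theorem}

What is the analogue of Theorem~\ref{thm:RZ} for vertex-disjoint paths? Connectivity alone is not enough, since adding $\kappa$ universal vertices to a grid makes it $\kappa$-connected and links at most $\kappa$ more demands. To our knowledge, the question has remained open even for regular graphs whose degree is polylogarithmic and equal to their connectivity. The universal vertices in this example are centres of induced stars that are much larger than the connectivity. Our main result says that the analogue holds whenever there are no such stars.

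\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for all sufficiently large $n$. Let $G$ be an $n$-vertex graph with connectivity $\kappa\geq\log^{40}n$ and no induced $K_{1,r}$. Then for every list of demands,
$$\nu\geq\frac{\nu^*}{(1+r/\kappa)^{12}\log^cn}.$$
Moreover, a randomised polynomial-time algorithm links this many demands with probability $1-o(1)$.
\end{theorem}

The exponent $12$ cannot be replaced by any number less than $\frac12$; see the end of Section~\ref{sec:random}. The ratio in Theorem~\ref{thm:main} is polylogarithmic whenever the maximum degree is within a polylogarithmic factor of $\kappa$. This includes every connected vertex-transitive graph of degree $d\geq2\log^{40}n$, since such a graph has connectivity at least $\frac23d$ \cite{Watkins}. No bound on the degree is needed for claw-free graphs ($r=3$) or unit disk graphs ($r=6$). Line graphs are claw-free, so we also recover Theorem~\ref{thm:RZ}, with larger exponents: attach a pendant edge at each end of each demand, and take the line graph.

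Theorem~\ref{thm:main} is deduced from the next result, whose hypothesis is preserved by adding arbitrary edges to $G$.

\begin{theorem}\label{thm:spanning}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with a spanning subgraph $H$ of connectivity at least $\log^{17}n$ and maximum degree $\Delta$. Then $\nu\geq\nu^*/\Delta^{12}$ for every list of demands. Given $H$, a randomised polynomial-time algorithm links this many demands with probability $1-o(1)$.
\end{theorem}

We follow the plan of Rao and Zhou: partition the graph into well-linked parts that are still highly connected, split each part into random layers, and use one layer for each round of the cut-matching game. Their counting arguments for the first two steps are specific to edges. The new ingredients here are a potential function that controls the loss of vertex-connectivity during the partition (Lemma~\ref{lem:partition}), a proof that a random induced subgraph simulates the cuts of the whole graph (Lemma~\ref{lem:layers}), and a reduction to bounded degree (Lemma~\ref{lem:sparse}).

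\section{Background}\label{sec:background}

Graphs are finite and simple, unless called multigraphs. Logarithms are binary, and $n$ is always assumed to be sufficiently large. Let $[h]:=\{1,\dots,h\}$. For $X\subseteq V(G)$, let $e_G(X)$ be the number of edges of $G$ with exactly one end in $X$. A set $T\subseteq V(G)$ is \emph{$\beta$-well-linked} in $G$ if
$$e_G(X)\geq\beta\min\{|T\cap X|,|T\setminus X|\}\qquad\text{for all }X\subseteq V(G).$$
This property can be tested approximately.

\begin{theorem}[Leighton and Rao \cite{LR}]\label{thm:LR}
There is a constant $C$ and a polynomial-time algorithm that, given a graph $G$ with at most $n$ vertices, a set $T\subseteq V(G)$ and $\beta>0$, either finds a set $X$ with $e_G(X)<\beta\min\{|T\cap X|,|T\setminus X|\}$, or correctly reports that $T$ is $\beta/(C\log n)$-well-linked.
\end{theorem}

A multigraph $R$ is an \emph{expander} if $e_R(S)\geq|S|/2$ for every set $S$ of at most half its vertices. The \emph{cut-matching game} is played on $[h]$, where $h$ is even. In each round, the first player divides $[h]$ into two equal halves, and the second player chooses a perfect matching between them.

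\begin{theorem}[Khandekar, Rao and Vazirani \cite{KRV}]\label{thm:KRV}
For some $q=q(n)=O(\log^2n)$ and every even $h\leq n$, the first player has a randomised polynomial-time strategy such that, whatever the second player does, the multigraph formed by the first $q$ matchings is an expander with probability at least $\frac12$.
\end{theorem}

We also need spanning trees of small degree.

\begin{theorem}[Win \cite{Win}; F\"urer and Raghavachari \cite{FR}]\label{thm:Win}
Let $d\geq3$ be an integer. Let $G$ be a connected graph such that $G-Z$ has at most $(d-2)|Z|+2$ components for every $Z\subseteq V(G)$. Then $G$ has a spanning tree of maximum degree at most $d$, and one of maximum degree at most $d+1$ can be found in polynomial time.
\end{theorem}

Finally, let $Y$ be a sum of independent $\{0,1\}$-valued random variables, with mean $\mu$. The Chernoff bounds state that $\Pr(Y<\mu/2)\leq e^{-\mu/8}$, and that $\Pr(Y\geq a)\leq2^{-a}$ for $a\geq6\mu$.

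\section{Main Proofs}\label{sec:main}

This section contains the proofs of Theorems~\ref{thm:main} and \ref{thm:spanning}, apart from two lemmas about random sets of vertices, which are proved in Section~\ref{sec:random}. From now on, $q$ is the number in Theorem~\ref{thm:KRV},
$$s:=\ceil{\log^8n},\qquad\text{and}\qquad\Delta\geq\log^{17}n\text{ is an integer}.$$

The first lemma refines the well-linked decomposition of Chekuri, Khanna and Shepherd \cite{CKS}. Cutting a graph may create small vertex cuts, and removing these may create more. The point is that this cascade dies out.

\begin{lemma}\label{lem:partition}
Let $G$ be an $n$-vertex graph with connectivity $\kappa\geq\log^{17}n$ and maximum degree at most $\Delta$. Let $\Q$ be a set of $m$ paths with $2m$ distinct ends, such that each edge is in at most $\Delta$ of them. For $U\subseteq V(G)$, let $T_U$ be the set of ends of those paths in $\Q$ that are contained in $U$. Then one can partition $V(G)$ in polynomial time so that at least $m/2$ paths in $\Q$ are each contained in a part, and each part $U$ satisfies one of the following:
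\begin{enumerate}
\item[(a)] $|T_U|\leq\Delta^6$;
\item[(b)] $G[U]$ is $s$-connected, and $T_U$ is $\Delta^{-4}$-well-linked in $G[U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a partition whose parts are \emph{active} or \emph{inactive}, starting with the single active part $V(G)$. While there is an active part $U$, apply Theorem~\ref{thm:LR} to $G[U]$ and $T_U$ with $\beta=\Delta^{-3}$, and perform one of the following steps.
\begin{enumerate}
\item If a set $X$ is found, replace $U$ by the two active parts $X$ and $U\setminus X$.
\item If no set is found, and either $|U|\leq s$ or $G[U]$ is $s$-connected, make $U$ inactive.
\item Otherwise, partition $U$ into sets $X,Y,Z$ such that $|Z|<s$, both $X$ and $Y$ are non-empty, no edge joins $X$ and $Y$, and $|T_U\cap X|\leq|T_U\cap Y|$. Replace $U$ by the inactive part $X$ and the active part $Y\cup Z$.
\end{enumerate}
The process ends after at most $2n$ steps. In steps (2) and (3), the set $T_U$ is $\Delta^{-4}$-well-linked in $G[U]$. Thus a part made inactive in step (2) satisfies (a) or (b). In step (3) we have $e_{G[U]}(X)\leq s\Delta$, so $|T_U\cap X|\leq s\Delta^5$, and $X$ satisfies (a).

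It remains to count the edges between different parts. Let $E$ be the total number of edges cut in steps of type (1). In such a step, charge $\Delta^{-3}$ to each vertex of $T_U$ on the side that contains fewer vertices of $T_U$. Each time a vertex is charged, the size of $T_U$ for its part $U$ is at least halved. So it is charged at most $\log n$ times, and
$$E\leq2m\Delta^{-3}\log n.$$

We claim that there are at most $4E$ steps of type (3). Let $\ell(v)$ be the number of neighbours of a vertex $v$ outside its current part. Define
$$\varphi(v):=\begin{cases}0&\text{if }\ell(v)=0,\\ \min\left\{1,\ \dfrac1{4s}+\dfrac{3\ell(v)}{\kappa}\right\}&\text{if }\ell(v)\geq1,\end{cases}$$
and let $\Phi$ be the sum of $\varphi(v)$ over all vertices in active parts. Initially $\Phi=0$, and $\Phi$ is never negative. A step of type (1) increases $\Phi$ by at most $2$ for each edge cut, and a step of type (2) does not increase $\Phi$. So it suffices to show that each step of type (3) decreases $\Phi$ by at least $\frac12$. Such a step removes the contribution of $X$, and changes no other terms except those of $Z$. Let $X'$ be the set of vertices $v\in X$ with $\ell(v)\geq1$ before the step. Note that $\kappa\geq16s^2$.

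First suppose that $|X'|\geq\kappa/2$. Then $X$ contributes at least $\kappa/(8s)\geq2s$, while the contribution of $Z$ increases by at most $s$, as required.

Now suppose that $|X'|<\kappa/2$. The set $X'\cup Z$ has fewer than $\kappa$ vertices, and it separates $X\setminus X'$ from $Y$ in $G$. Hence $X=X'$. Each $v\in X$ has at least $\kappa$ neighbours in $G$, of which fewer than $\kappa/2+s$ are in $U$. So $\ell(v)\geq\kappa/3$ and $\varphi(v)=1$. Thus $X$ contributes $|X|$, while the contribution of $Z$ increases by at most
$$s\left(\frac1{4s}+\frac{3|X|}{\kappa}\right)\leq\frac{|X|}2.$$
This proves the claim.

Each step of type (3) cuts at most $s\Delta$ edges. So at most $E+4s\Delta E\leq5s\Delta E$ edges are cut in all. The number of paths in $\Q$ that use one of these edges is at most
$$5s\Delta^2E\leq\frac{10ms\log n}{\Delta}\leq\frac m2.\qedhere$$
\end{proof}

The next lemma is a form of the well-known greedy algorithm for routing in expanders; see \cite{KR}. We give a proof of the version that we need.

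\begin{lemma}\label{lem:expander}
Let $R$ be an expander with $h\leq n$ vertices and maximum degree at most $q$. Given $k$ pairwise disjoint sets, each consisting of one or two vertices, one can find in polynomial time at least $k/(240q^2\log n)$ disjoint paths in $R$, each containing one of these sets.
\end{lemma}

\begin{proof}
Repeatedly choose a path that contains one of the given sets, avoids the paths already chosen, and has at most $10q\log n$ vertices. Let $Z$ be the set of vertices used when no further choice is possible. It suffices to prove that $|Z|\geq k/(24q)$. Suppose not. Then $|Z|<h/(24q)$.

Let $A$ be a largest subset of $V(R)\setminus Z$ such that $|A|\leq h/2$ and at most $|A|/4$ edges join $A$ to $Y:=V(R)\setminus(Z\cup A)$. (The empty set qualifies.) Then $|A|/2\leq e_R(A)\leq|A|/4+q|Z|$, so $|A|\leq4q|Z|\leq h/6$.

Consider a non-empty set $S\subseteq Y$ with $|S|\leq|Y|/2$. If $|S|\leq h/3$, then more than $|S|/4$ edges join $S$ to $Y\setminus S$, since otherwise $A\cup S$ contradicts the choice of $A$. If $|S|>h/3$, then the number of such edges is at least
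$$\frac{|S|}2-q|Z|-\frac{|A|}4\geq\frac{|S|}2-\frac h{12}\geq\frac{|S|}4.$$
Hence a ball in $R[Y]$ grows by a factor of at least $1+\frac1{4q}$ with each unit of radius, until it contains more than half of $Y$. This happens by radius $\ceil{4q\log n}$. Therefore any two vertices of $Y$ are joined by a path in $R[Y]$ with at most $10q\log n$ vertices. Since no further path could be chosen, each of the given sets meets $Z\cup A$. Thus $k\leq5q|Z|$, which is a contradiction.
\end{proof}

We now link demands inside one well-linked part. The proof builds an expander minor from several families of connected subgraphs that would ordinarily cross, by placing the families in different layers. Reed and Wood \cite{RW} build minors in this way when the layers are the two copies of $G$ in $G\,\square\,K_2$. Here the layers have to be found inside $G$ itself.

\begin{lemma}\label{lem:routing}
Let $G$ be an $s$-connected graph with at most $n$ vertices and maximum degree at most $\Delta$. Suppose that $m\geq1$ demands have $2m$ distinct ends, which form a $\Delta^{-4}$-well-linked set $T$. Then a randomised polynomial-time algorithm links at least $m/\Delta^{11}$ of these demands with probability at least $\frac14$.
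\end{lemma}

\begin{proof}
If $m\leq\Delta^{11}$, then link one demand. Now assume that $m>\Delta^{11}$. Put each vertex, independently and uniformly at random, in one of the sets $V_0,\dots,V_q$. By Lemma~\ref{lem:layers} below, with probability at least $1-\frac1n$ each $G[V_i]$ is connected, and we obtain maps $f_i:V(G)\to V_i$ such that $f_i(v)$ is equal or adjacent to $v$, and
\begin{equation}\label{eq:cuts}
e_G(f_i^{-1}(P))\leq\Delta^2\,e_{G[V_i]}(P)\qquad\text{for all }P\subseteq V_i.
\end{equation}
Keep only the demands with both ends in $V_0$, and call their ends \emph{terminals}. The expected number kept is $m/(q+1)^2\geq2m/\Delta$. By the Chernoff bound, at least $m/\Delta$ are kept with probability at least $1-\frac1n$. Assume that both of these events occur.

Let $z:=\Delta^8$. Root a spanning tree of $G[V_0]$. While the remaining tree contains at least $z$ terminals, remove a minimal subtree that consists of a vertex and all its remaining descendants and contains at least $z$ terminals. Each removed subtree contains at most $\Delta z$ terminals. Add whatever is left to the last removed subtree. Since there are at least $2\Delta^{10}$ terminals, this gives at least two sets. If their number is odd, merge two adjacent ones. We obtain a partition $B_1,\dots,B_h$ of $V_0$, with $h$ even, in which each $G[B_a]$ is connected and contains between $z$ and $4\Delta z$ terminals.

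For $i\in[q]$, let $G_i$ be obtained from $G[V_i]$ by adding a new vertex $a$ for each $a\in[h]$, adjacent to $f_i(t)$ for every terminal $t\in B_a$. Note that $f_i(t)$ is adjacent to $t$, since $t\notin V_i$. We claim that for every division of $[h]$ into equal halves $I$ and $I'$, there are $h/2$ disjoint paths between $I$ and $I'$ in $G_i$.

Suppose not. By Menger's Theorem, some set $Z$ with $|Z|<h/2$ meets every path between $I$ and $I'$. Let $Z_0:=Z\cap V_i$. Both $I\setminus Z$ and $I'\setminus Z$ have more than $|Z_0|$ elements. Let $P$ be the set of vertices of $V_i$ that can be reached from $I\setminus Z$ in $G_i-Z$, and let $X:=f_i^{-1}(P)$. Every edge of $G[V_i]$ leaving $P$ has an end in $Z_0$. So \eqref{eq:cuts} gives
$$e_G(X)\leq\Delta^3|Z_0|.$$
If $t\in B_a$ is a terminal, then $f_i(t)\in P\cup Z_0$ when $a\in I\setminus Z$, and $f_i(t)\notin P$ when $a\in I'\setminus Z$. At most $\Delta|Z_0|$ terminals are mapped into $Z_0$. Hence
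$$\min\{|T\cap X|,|T\setminus X|\}\geq z(|Z_0|+1)-\Delta|Z_0|>\Delta^7|Z_0|.$$
This contradicts the assumption that $T$ is $\Delta^{-4}$-well-linked, and proves the claim.

Every element of $[h]$ is an end of one of the $h/2$ paths in the claim. So these paths define a perfect matching between $I$ and $I'$, and their interiors lie in $V_i$. Play the cut-matching game on $[h]$ using the strategy in Theorem~\ref{thm:KRV}, and answer in round $i$ with such a matching in $G_i$, found by a maximum flow computation. With probability at least $\frac12$, the result is a $q$-regular expander $R$. Each edge $ab$ of $R$ corresponds to a path in $G-V_0$ with a neighbour in $B_a$ and a neighbour in $B_b$. These paths are pairwise disjoint, because different rounds use different layers. Thus disjoint paths in $R$ yield disjoint connected subgraphs of $G$, containing the corresponding sets $B_a$.

Greedily select kept demands so that no set $B_a$ meets two of them. Each selection uses up at most $8\Delta z$ demands, so at least $m/(8\Delta^{10})$ are selected. They define pairwise disjoint sets of one or two vertices of $R$. By Lemma~\ref{lem:expander}, we can link at least
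$$\frac{m}{8\Delta^{10}\cdot240q^2\log n}\geq\frac m{\Delta^{11}}$$
of them in $G$. The probability of success is at least $\frac12(1-\frac2n)\geq\frac14$.
\end{proof}

We can now prove Theorem~\ref{thm:spanning}. The first step is the randomised rounding of Raghavan and Thompson \cite{RT}, which also lets us discard most of the edges of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
Note that $\Delta\geq\log^{17}n$. If $0<\nu^*\leq\Delta^{12}$, then link one demand. Now assume that $\nu^*>\Delta^{12}$. Take a flow of value $\nu^*$, and select each path independently with probability equal to its weight. By the Chernoff bounds, with probability $1-o(1)$ at least $\nu^*/2$ paths are selected and each vertex is in at most $10\log n$ of them. From these, greedily choose a set $\Q$ of $m\geq\nu^*/(40\log n)$ paths with $2m$ distinct ends.

Let $G'$ be the union of $H$ and the paths in $\Q$. Since $H$ is spanning, $G'$ has connectivity at least $\log^{17}n$. Its maximum degree is at most $\Delta+20\log n\leq2\Delta$. Apply Lemma~\ref{lem:partition} to $G'$ and $\Q$, with $2\Delta$ in place of $\Delta$. Consider a part $U$ that contains $m_U\geq1$ paths of $\Q$. If $U$ satisfies (a), take one of these paths. Otherwise, run the algorithm in Lemma~\ref{lem:routing} on $G'[U]$ independently $n$ times, and take the best outcome. With probability $1-o(1)$, we link at least $m_U/(2\Delta)^{11}$ demands inside every such part $U$. The parts are disjoint, so the total number linked is at least
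$$\frac{m}{2(2\Delta)^{11}}\geq\frac{\nu^*}{80(2\Delta)^{11}\log n}\geq\frac{\nu^*}{\Delta^{12}}.\qedhere$$
\end{proof}

To obtain Theorem~\ref{thm:main}, apply Theorem~\ref{thm:spanning} to the subgraph given by the next lemma. The method of achieving high vertex-connectivity by taking a union over random sets of vertices is due to Chuzhoy and Khanna \cite{CKh}.

\begin{lemma}\label{lem:sparse}
Let $G$ be an $n$-vertex graph with connectivity $\kappa\geq\log^{40}n$ and no induced $K_{1,r}$. Then a randomised polynomial-time algorithm finds, with probability $1-o(1)$, a spanning subgraph $H$ with connectivity at least $\log^{17}n$ and maximum degree at most $(1+r/\kappa)\log^{91}n$.
\end{lemma}

\begin{proof}
Let $\kappa_0:=\ceil{\log^{17}n}$, $p:=1/\kappa_0$ and $k:=\ceil{\kappa/\log^{38}n}$. Let $S$ contain each vertex independently with probability $p$. If $|Z|<k$, then $G-Z$ has connectivity at least $\kappa/2$. By Lemma~\ref{lem:sampling} below, $G[S\setminus Z]$ is non-empty and connected except with probability at most
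$$n^2\exp\left(-\frac{\kappa p^2}{2(\ceil{\log n}+1)^2}\right)\leq n^{2-5k}.$$
There are at most $n^k$ such sets $Z$. So with probability at least $1-n^{-2}$, the graph $G[S]$ remains connected after deleting any set of fewer than $k$ vertices.

Assume this event, and suppose that $Z\subseteq S$ and $G[S]-Z$ has at least two components. Each component has at least $k$ neighbours in $Z$. Since there is no induced $K_{1,r}$, each vertex of $Z$ has neighbours in fewer than $r$ components. So there are at most $r|Z|/k$ components. By Theorem~\ref{thm:Win}, we can find a spanning tree of $G[S]$ with maximum degree at most $r/k+4$.

Do this for $M:=\ceil{100\kappa_0^3\log n}$ independent sets $S$, and let $H$ be the spanning subgraph of $G$ formed by the edges of the resulting trees. With probability $1-o(1)$ all the trees exist, and then $H$ has maximum degree at most $M(r/k+4)\leq(1+r/\kappa)\log^{91}n$.

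Fix a set $Z$ of fewer than $\kappa_0$ vertices, and distinct vertices $u,v\notin Z$. One random set contains $u$ and $v$ and avoids $Z$ with probability at least $p^2(1-p)^{\kappa_0-1}\geq p^2/3$. So the probability that none of the $M$ sets does this is at most $e^{-Mp^2/3}\leq n^{-30\kappa_0}$. There are at most $n^{\kappa_0+2}$ choices of $Z,u,v$. Hence with probability $1-o(1)$, for every choice one of the trees joins $u$ to $v$ and avoids $Z$. That is, $H$ is $\kappa_0$-connected.
\end{proof}

\section{Random Sets of Vertices}\label{sec:random}

Karger \cite{Karger} proved that sampling the edges of a highly edge-connected graph approximately preserves every cut, up to scaling, and Rao and Zhou obtain their layers from this theorem. We need a substitute in which vertices are sampled. The starting point is that a random induced subgraph is connected. The next lemma and its proof are essentially due to Censor-Hillel, Ghaffari and Kuhn \cite{CGK}; see \cite{CGGHK} for sharp bounds. We give the argument because we need the explicit probability of failure.

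\begin{lemma}[Censor-Hillel, Ghaffari and Kuhn \cite{CGK}]\label{lem:sampling}
Let $G$ be a $k$-connected graph with at most $n$ vertices, and let $J:=\ceil{\log n}+1$. Let $D$ contain each vertex independently with probability $p$. Then with probability at least $1-nJe^{-kp^2/J^2}$, the graph $G[D]$ is connected and every vertex of $G$ has a neighbour in $D$.
\end{lemma}

\begin{proof}
Give each vertex of $D$ an independent uniform label in $[J]$, and let $D_j$ be the set of vertices with label at most $j$. Except with probability at most $ne^{-kp/J}$, every vertex has a neighbour in $D_1$. Assume this, and condition on $D_1,\dots,D_j$, where $j<J$.

Suppose that $G[D_j]$ is disconnected, and let $C$ be the vertex set of a component. By Menger's Theorem, there are $k$ internally disjoint paths from a vertex of $C$ to a vertex of $D_j\setminus C$. Each contains a subpath from $C$ to $D_j\setminus C$ whose interior is non-empty and avoids $D_j$. Let $x$ be the last interior vertex of this subpath with a neighbour in $C$. The next vertex $y$ either lies in $D_j\setminus C$ or has a neighbour there. So adding $\{x\}$ or $\{x,y\}$ to $D_j$ joins $C$ to another component.

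We have found $k$ disjoint sets with this property. Each is contained in $D_{j+1}$ with probability at least $p^2/J^2$, independently. Thus, except with probability at most $ne^{-kp^2/J^2}$, every component of $G[D_j]$ is joined to another one in $G[D_{j+1}]$. No new component is created, since every vertex has a neighbour in $D_1$. So the number of components is at least halved. After $J-1\geq\log n$ steps, only one remains.
\end{proof}

A random set may miss most of a small cut, and there are too many cuts for a direct union bound. We therefore expose the set in two stages. The first stage is connected, and each cut is indexed by the edges of this connected graph that cross it. The second stage then deals with those cuts that the first stage crosses too rarely.

\begin{lemma}\label{lem:layers}
Let $G$ be an $s$-connected graph with at most $n$ vertices and maximum degree at most $\Delta$. Put each vertex, independently and uniformly at random, in one of the sets $V_0,\dots,V_q$. Then with probability at least $1-\frac1n$, each $G[V_i]$ is connected, and a randomised polynomial-time algorithm produces maps $f_i:V(G)\to V_i$ such that $f_i(v)$ is equal or adjacent to $v$, and
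$$e_G(f_i^{-1}(P))\leq\Delta^2\,e_{G[V_i]}(P)\qquad\text{for all }P\subseteq V_i.$$
\end{lemma}

\begin{proof}
Fix $i$. Let $D$ contain each vertex of $V_i$ independently with probability $\frac12$. So $D$ contains each vertex of $G$ independently with probability $p:=1/(2q+2)$. Since $sp^2=\Omega(\log^4n)$, Lemma~\ref{lem:sampling} shows that, except with probability at most $n^{-3}$, the graph $G[D]$ is connected and every vertex has a neighbour in $D$. Condition on such a set $D$. Then $G[V_i]$ is connected. Let $f_i(v):=v$ for $v\in D$. For $v\notin D$, let $f_i(v)$ be the first neighbour of $v$ in $D$, in a fixed order of $V(G)$. The vertices outside $D$ still lie in $V_i$ independently, each with probability at least $p$.

Consider a non-empty proper subset $A$ of $D$. Let
$$X:=f_i^{-1}(A),\qquad t:=e_{G[D]}(A)\geq1,\qquad b:=e_G(X).$$
Say that $A$ is \emph{thin} if $b>\Delta^2t$. For each thin set $A$, fix a matching $M_A$ of at least $b/(2\Delta)$ edges between $X$ and $V(G)\setminus X$. Each edge of $M_A$ has both ends in $V_i$ with probability at least $p^2$, independently. By the Chernoff bound, at least $bp^2/(4\Delta)$ of them have both ends in $V_i$, except with probability at most
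$$\exp\left(-\frac{bp^2}{16\Delta}\right)\leq\exp\left(-\frac{t\Delta p^2}{16}\right)\leq n^{-10t}.$$
Since $G[D]$ is connected, the $t$ edges of $G[D]$ leaving $A$ determine $A$ up to complementation. So at most $2n^{2t}$ sets $A$ have a given value of $t$. Hence, except with probability at most $\sum_{t\geq1}2n^{-8t}\leq n^{-3}$, the above holds for every thin set. Assume this.

Now let $P\subseteq V_i$, and put $A:=P\cap D$, so that $f_i^{-1}(P)=f_i^{-1}(A)$. If $A=\emptyset$ or $A=D$, then the left side of the desired inequality is $0$. Otherwise, define $X$, $t$ and $b$ as above. If $A$ is not thin, then $e_{G[V_i]}(P)\geq t\geq b/\Delta^2$.

Suppose that $A$ is thin. Let $uv\in M_A$ have both ends in $V_i$, where $u\in X$. After suppressing repetitions, $f_i(u),u,v,f_i(v)$ is a walk in $G[V_i]$ from $P$ to $V_i\setminus P$. So some edge of $G[V_i]$ that leaves $P$ is incident with $u$ or $v$. Since $M_A$ is a matching, each edge arises in this way at most twice. Therefore
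$$e_{G[V_i]}(P)\geq\frac{bp^2}{8\Delta}\geq\frac b{\Delta^2}.$$
Taking a union bound over the $q+1$ values of $i$ completes the proof.
\end{proof}

We finish with an example showing that the loss in Theorem~\ref{thm:main} must be polynomial in $r/\kappa$. It is based on the standard example for the grid; see \cite{GVY}. For $h\geq2$, take the grid on $[h]\times[h]$, with demands $\{(1,i),(h,h+1-i)\}$ for $i\in[h]$. Any two of these demands interlace on the outer cycle, so only one can be linked. Join the $i$-th demand by the path that runs in straight segments through $(1,i)$, $(i,i)$, $(i,h+1-i)$ and $(h,h+1-i)$. Each vertex is in at most three of these paths, which gives a flow of value $h/3$.

Now take $\kappa$ disjoint copies of this instance, and add $\kappa$ vertices adjacent to all other vertices. For $\kappa\geq2$, the resulting graph has connectivity $\kappa$ and $n=\kappa(h^2+1)$ vertices. So it has no induced $K_{1,r}$ for $r=\kappa(h^2+1)$. At most $\kappa$ paths in a linkage use an added vertex, and at most $\kappa$ do not. Hence $\nu\leq2\kappa$, whereas $\nu^*\geq\kappa h/3$. Thus
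$$\frac{\nu^*}{\nu}\geq\frac h6=\frac16\sqrt{\frac r\kappa-1}.$$
Taking $\kappa=h$ shows that no exponent less than $\frac12$ is possible in Theorem~\ref{thm:main}. We have made no attempt to optimise the exponents, and it would be interesting to know whether $\frac12$ is the truth. We also do not know whether the connectivity $\log^{17}n$ in Theorem~\ref{thm:spanning} can be replaced by an absolute constant, at the cost of a further polylogarithmic factor.

\begin{thebibliography}{99}

\bibitem{CGGHK} K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler and F.~Kuhn. Tight bounds on vertex connectivity under sampling. \emph{ACM Trans. Algorithms} 13, 2017.

\bibitem{CGK} K.~Censor-Hillel, M.~Ghaffari and F.~Kuhn. A new perspective on vertex connectivity. In \emph{Proc. SODA}, 2014.

\bibitem{CE} C.~Chekuri and A.~Ene. Poly-logarithmic approximation for maximum node disjoint paths with constant congestion. In \emph{Proc. SODA}, 2013.

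\bibitem{CKS} C.~Chekuri, S.~Khanna and F.~B. Shepherd. Multicommodity flow, well-linked terminals, and routing problems. In \emph{Proc. STOC}, 2005.

\bibitem{CKh} J.~Chuzhoy and S.~Khanna. An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design. \emph{Theory Comput.} 8, 2012.

\bibitem{CK} J.~Chuzhoy and D.~H.~K. Kim. On approximating node-disjoint paths in grids. In \emph{Proc. APPROX}, 2015.

\bibitem{CKL} J.~Chuzhoy, D.~H.~K. Kim and S.~Li. Improved approximation for node-disjoint paths in planar graphs. In \emph{Proc. STOC}, 2016.

\bibitem{CKN} J.~Chuzhoy, D.~H.~K. Kim and R.~Nimavat. Almost polynomial hardness of node-disjoint paths in grids. In \emph{Proc. STOC}, 2018.

\bibitem{CL} J.~Chuzhoy and S.~Li. A polylogarithmic approximation algorithm for edge-disjoint paths with congestion~2. \emph{J. ACM} 63, 2016.

\bibitem{FR} M.~F\"urer and B.~Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal. \emph{J. Algorithms} 17:409--423, 1994.

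\bibitem{GVY} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18:3--20, 1997.

\bibitem{Karger} D.~R. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.} 24:383--413, 1999.

\bibitem{KRV} R.~Khandekar, S.~Rao and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM} 56, 2009.

\bibitem{KR} J.~Kleinberg and R.~Rubinfeld. Short paths in expander graphs. In \emph{Proc. FOCS}, 1996.

\bibitem{KS} S.~G. Kolliopoulos and C.~Stein. Approximating disjoint-path problems using packing integer programs. \emph{Math. Program.} 99:63--87, 2004.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46:787--832, 1999.

\bibitem{RT} P.~Raghavan and C.~D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica} 7:365--374, 1987.

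\bibitem{RZ} S.~Rao and S.~Zhou. Edge disjoint paths in moderately connected graphs. \emph{SIAM J. Comput.} 39:1856--1887, 2010.

\bibitem{RW} B.~A. Reed and D.~R. Wood. Polynomial treewidth forces a large grid-like-minor. \emph{European J. Combin.} 33:374--379, 2012.

\bibitem{Watkins} M.~E. Watkins. Connectivity of transitive graphs. \emph{J. Combin. Theory} 8:23--29, 1970.

\bibitem{Win} S.~Win. On a connection between the existence of $k$-trees and the toughness of a graph. \emph{Graphs Combin.} 5:201--205, 1989.

\end{thebibliography}

\end{document}
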